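\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\tde}{\tilde{\boldsymbol{\delta}}{}}
\newcommand{\tSi}{\tilde{\boldsymbol{\Sigma}}{}}
\newcommand{\RO}{R_{\mathrm{OPT}}}
\newcommand{\RS}{R_{\mathrm{SLDA}}(\mathbf{X})}

\title{A short proof of the asymptotic optimality of\\
sparse linear discriminant analysis by thresholding}
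\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the variables far outnumber the training observations, linear
discriminant analysis can fail completely. Shao, Wang, Deng and Wang showed
that, under sparsity conditions, thresholding the sample mean difference and
the sample covariance matrix restores asymptotic optimality. We give a short,
self-contained proof of their theorem. One scalar inequality handles both
thresholding estimators, and the independence of the sample means and the
sample covariance matrix replaces all block matrix calculations. The proof
also shows that one of the three terms in their convergence rate can be
deleted, from the hypothesis as well as from the conclusion.
\end{abstract}

\section{Introduction}\label{sec1}

Suppose that a subject is to be assigned to one of two classes from a
$p$-dimensional normal vector $\bx$. If the classes share a covariance matrix
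$\bSi$ and their means differ by $\bde$, the best rule is linear in $\bx$,
with direction $\bSi^{-1}\bde$. Linear discriminant analysis (LDA) estimates
this rule from a training sample of size $n$. When $p/n\to\infty$, the
estimation errors accumulate and the LDA may do no better than a coin toss
[Bickel and Levina (2004)].

Shao, Wang, Deng and Wang (2011), hereafter SWDW, introduced a sparse LDA
(SLDA) built from thresholding estimators $\tde$ and $\tSi$. Their main
result, Theorem~3 of their paper, bounds the rate at which its
misclassification rate approaches the optimal one. Our purpose is to prove
this theorem more simply.

The difficulty lies in the center of the rule, which is not thresholded. Its
estimation error $\bxi$ has length of order $\sqrt{p/n}$, so consistency of
$\tde$ and $\tSi$ in norm does not control the term $\tde'\tSi^{-1}\bxi$.
Moreover, $\tde$ and $\bxi$ are dependent when the class sizes differ. SWDW
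treat this term by partitioning $\bSi$, $\tSi$ and their inverses into blocks
and estimating the effect of the off-diagonal blocks. We instead read it as
the inner product of $\tde$ with $\tSi^{-1}\bxi$. Since $\tSi$ is independent
of $\bxi$, each component of $\tSi^{-1}\bxi$ is of order $n^{-1/2}$. With
probability tending to one, $\tde$ vanishes outside a small nonrandom set of
components. The Cauchy--Schwarz inequality on that set finishes the estimate.

The other tools are known. The independence just used is classical [Anderson
(2003)]. Our Lemma~\ref{lem1} is a standard deterministic form of the oracle
inequality for thresholding, an idea due to Donoho and Johnstone (1994). It
gives a quick route to the covariance bound of Bickel and Levina (2008) [see,
e.g., Wainwright (2019), Section~6.5], which we include so that this bound
need not be quoted.

Several papers extend the work of SWDW. Li and Shao (2015) treat quadratic
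rules, Mojiri, Khalili and Zeinal Hamadani (2021) treat imbalanced classes,
and Feng (2026, Section~5.4.2) states a generic proposition for plug-in
rules. The closest to ours is Luo and Qi (2015), who allow any number of
classes. Like them, we compare the estimated and optimal directions after
whitening by $\bSi$. Their general criterion takes control of the centering
term as a hypothesis, to be checked for each rule, and loses a square root in
the rate. Cai and Liu (2011) analyze a different rule, which estimates
$\bSi^{-1}\bde$ directly, and use a tail ratio bound of the kind in our last
step. We know of no published simplification of the original proof, although
we have not examined the proofs of these extensions.

Section~\ref{sec2} fixes the model and notation. Section~\ref{sec3} states
two lemmas and the theorem, and compares them with the results of SWDW.
Section~\ref{sec4} contains the proofs, which use no result of SWDW.

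\section{The optimal rule and linear classification rules}\label{sec2}

In class $k=1,2$, let $\bx\sim N_p(\bmu_k,\bSi)$, where $\bSi=(\sigma_{jl})$.
Put $\bde=\bmu_1-\bmu_2=(\delta_j)$ and $\bar{\bmu}=(\bmu_1+\bmu_2)/2$. A rule
is judged by its misclassification rate, the average of its two error
probabilities. The optimal rule chooses class~1 when
$\bde'\bSi^{-1}(\bx-\bar{\bmu})\ge0$, and its rate is
\[
\RO=\Phi(-\Delta_p/2),\qquad \Delta_p=\sqrt{\bde'\bSi^{-1}\bde}.
\]
Here $\Phi$ is the standard normal distribution function, and $\phi$ will
denote its density. We write $\|\cdot\|$ for the Euclidean norm of a vector
and the operator norm of a matrix. As in SWDW, we assume that, for a constant
$c_0$,
\begin{equation}\label{reg}
\text{the eigenvalues of $\bSi$ and the number }\max_{j\le p}\delta_j^2
\text{ lie in }[c_0^{-1},c_0].
\end{equation}
It follows that $\|\bde\|^2\le c_0\Delta_p^2$ and $\Delta_p\ge c_0^{-1}$.

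The training sample $\bX$ consists of independent vectors
$\bx_{ki}\sim N_p(\bmu_k,\bSi)$, $i\le n_k$, $k=1,2$, and is independent of
$\bx$. Limits are taken as $n=n_1+n_2\to\infty$, with $n_1/n$ tending to a
number in $(0,1)$. The dimension and the parameters may depend on $n$. Let
$\bar{\bx}_k$ be the sample mean of class $k$, and let
\[
\hat{\bde}=\bar{\bx}_1-\bar{\bx}_2,\qquad
\bar{\bx}=\frac{\bar{\bx}_1+\bar{\bx}_2}{2},\qquad
\bS=(\hat\sigma_{jl})=\frac1n\sum_{k,i}
(\bx_{ki}-\bar{\bx}_k)(\bx_{ki}-\bar{\bx}_k)'.
\]
With $\kappa_n=1/n_1+1/n_2=O(1/n)$, we have
\[
\hat{\bde}-\bde\sim N_p(\mathbf{0},\kappa_n\bSi),\qquad
\bxi:=\bar{\bx}-\bar{\bmu}\sim N_p(\mathbf{0},\kappa_n\bSi/4).
\]

We quote two standard facts. First, $\bS$ is independent of
$(\bar{\bx}_1,\bar{\bx}_2)$, and $n\bz'\bS\bz/\bz'\bSi\bz\sim\chi^2_{n-2}$ for
every fixed $\bz\ne\mathbf{0}$ [Anderson (2003), Section~3.3, applied to each
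class]. Second, by Lemma~1 of Laurent and Massart (2000),
\begin{equation}\label{chi}
P\bigl(|\chi_m^2-m|>2\sqrt{my}+2y\bigr)\le2e^{-y},\qquad y>0.
\end{equation}

Consider a rule that chooses class~1 when $\bw'(\bx-\bar{\bx})\ge0$, where
$\bw\ne\mathbf{0}$ is computed from $\bX$. Given $\bX$, the score
$\bw'(\bx-\bar{\bx})$ is normal with variance $\bw'\bSi\bw$, and its means in
the two classes are $\pm\bw'\bde/2-\bw'\bxi$. Hence the conditional
misclassification rate of the rule is
\begin{equation}\label{rate}
\frac12\sum_{\pm}\Phi\biggl(
\frac{-\bw'\bde/2\pm\bw'\bxi}{\sqrt{\bw'\bSi\bw}}\biggr).
\end{equation}
In the terminology of SWDW, a rule with conditional rate $R(\bX)$ is
\emph{asymptotically optimal} if $R(\bX)/\RO\to_P1$, and
\emph{asymptotically sub-optimal} if $R(\bX)-\RO\to_P0$.

\section{Sparse linear discriminant analysis}\label{sec3}

SWDW study the SLDA when $p/n$ has a positive or infinite limit and
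$n^{-1}\log p\to0$. We need only
\begin{equation}\label{dim}
p\to\infty\quad\text{and}\quad n^{-1}\log p\to0.
\end{equation}
For constants $M_1,M_2>0$ and $\alpha\in(0,1/2)$, the two thresholds are
\[
t_n=M_1(n^{-1}\log p)^{1/2},\qquad a_n=M_2(n^{-1}\log p)^{\alpha}.
\]
The matrix $\tSi=(\tilde\sigma_{jl})$ has the diagonal of $\bS$ and
off-diagonal elements $\hat\sigma_{jl}I(|\hat\sigma_{jl}|>t_n)$, where $I$
denotes an indicator. The vector $\tde$ has components
$\tilde\delta_j=\hat\delta_jI(|\hat\delta_j|>a_n)$. The SLDA is the linear
rule of Section~\ref{sec2} with
\[
\bw=\tSi^{-1}\tde,
\]
and may be defined arbitrarily when $\tSi$ is singular. Its conditional
misclassification rate is denoted by $\RS$.

Fix $h,g\in[0,1)$. With the convention $0^0=0$, sparsity is measured by
\[
C_{h,p}=\max_{j\le p}\sum_{l=1}^p|\sigma_{jl}|^h,\qquad
D_{g,p}=\sum_{j=1}^p|\delta_j|^{2g},
\]
and the relevant rates are
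\[
d_n=C_{h,p}(n^{-1}\log p)^{(1-h)/2},\qquad
\beta_n=\max\biggl\{d_n,\ \frac{a_n^{1-g}\sqrt{D_{g,p}}}{\Delta_p}\biggr\}.
\]

Both estimators are controlled by the following inequality.

\begin{lemma}\label{lem1}
Let $t>0$, $|y-\theta|\le t/2$ and $\tilde y=yI(|y|>t)$. Then $\tilde y=0$
unless $|\theta|>t/2$, and
\[
|\tilde y-\theta|\le\min\{|\theta|,2t\}\le|\theta|^\rho(2t)^{1-\rho},
\qquad 0\le\rho<1.
\]
\end{lemma}

\begin{lemma}\label{lem2}
Assume \eqref{reg} and \eqref{dim}.
\begin{enumerate}
\item[\textup{(i)}] With probability tending to $1$, we have
$\|\tde-\bde\|\le2\beta_n\Delta_p$, and $\tde$ vanishes outside the nonrandom
set $A=\{j:|\delta_j|>a_n/2\}$. Also, $|A|/n=o(\beta_n^2\Delta_p^2)$.
\item[\textup{(ii)}] If $M_1\ge8c_0$, then
\begin{equation}\label{cov}
\|\tSi-\bSi\|=O_P(d_n).
\end{equation}
\end{enumerate}
\end{lemma}

We now state the main result.

\begin{theorem}\label{thm}
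Assume \eqref{reg}, \eqref{dim} and $\beta_n\to0$. Let $M_1\ge8c_0$, or let
$M_1$ be any other constant for which \eqref{cov} holds.
\begin{enumerate}
\item[\textup{(i)}] $\RS=\Phi\bigl(-[1+O_P(\beta_n)]\Delta_p/2\bigr)$.
\item[\textup{(ii)}] For bounded $\Delta_p$, we have
$\RS/\RO-1=O_P(\beta_n)$, so the SLDA is asymptotically optimal.
\item[\textup{(iii)}] For $\Delta_p\to\infty$, the SLDA is asymptotically
sub-optimal.
\item[\textup{(iv)}] For $\Delta_p\to\infty$ with $\beta_n\Delta_p^2\to0$, we
have $\RS/\RO-1=O_P(\beta_n\Delta_p^2)$, so the SLDA is asymptotically
optimal.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~3 of SWDW has, in place of $\beta_n$,
\[
b_n=\max\biggl\{\beta_n,\ \frac{\sqrt{C_{h,p}q_n}}{\Delta_p\sqrt n}\biggr\},
\qquad q_n=\#\{j:|\delta_j|>a_n/r\},
\]
for a fixed $r>1$. Their constant $M_1$ is introduced as one for which
\eqref{cov} holds; see their display~(8), quoted from Bickel and Levina
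(2008), where the constant is taken sufficiently large. Since
$\beta_n\le b_n$, Theorem~\ref{thm} contains all four parts of their theorem.
\end{remark}

\begin{remark}
The condition $\beta_n\to0$ is strictly weaker than $b_n\to0$. Take $p=n$,
$h=g=0$ and $\alpha=0.4$. Let $\bSi=\mathbf{I}+\bz\bz'$, where $\bz$ is a unit
vector with $\lfloor n^{0.4}\rfloor$ nonzero components. Let $\bde$ have one
component equal to $1$, another $\lfloor n^{0.7}\rfloor$ equal to $a_n$, and
the rest zero. Then $\Delta_p$ is bounded and
$\beta_n=O(n^{-0.05}\sqrt{\log n})$, whereas $b_n$ is of order $n^{0.05}$.
\end{remark}

\begin{remark}
The proof below differs from the original one in four places.
Lemma~\ref{lem1} replaces the quoted covariance theorem, the two-sided
selection lemma and the bias--variance split of $\tde-\bde$.
Identity~\eqref{id} replaces the expansions of the quadratic forms in $\tde$
and $\hat{\bde}$. Inequality~\eqref{cs} replaces the four block partitions,
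the block inversion formula, the comparison of two quadratic forms in $\bxi$
and the trace estimate that produces $C_{h,p}q_n/n$. Finally, \eqref{log}
gives (ii) and (iv) together. The independence behind \eqref{cs} comes from
normality, so we make no claim about the nonnormal extension in Theorem~4 of
SWDW.
\end{remark}

\section{Proofs}\label{sec4}

\begin{proof}[Proof of Lemma \ref{lem1}]
If $|y|>t$, then $|\tilde y-\theta|\le t/2<|\theta|$. If $|y|\le t$, then
$\tilde y=0$ and $|\tilde y-\theta|=|\theta|\le3t/2$. The last inequality
bounds a minimum by a weighted geometric mean.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
(i) Since $\alpha<1/2$, we have $na_n^2/\log p\to\infty$. The normal tail
bound therefore gives
\[
P\Bigl(\max_j|\hat\delta_j-\delta_j|>a_n/2\Bigr)
\le2p\exp\{-a_n^2/(8c_0\kappa_n)\}\to0.
\]
Outside this event, Lemma~\ref{lem1} with $\rho=g$ shows that $\tde$ vanishes
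off $A$ and that
\[
\|\tde-\bde\|^2\le(2a_n)^{2(1-g)}D_{g,p}\le4\beta_n^2\Delta_p^2.
\]
Also, $|A|(a_n/2)^{2g}\le D_{g,p}$, so
$|A|/n\le4\beta_n^2\Delta_p^2/(na_n^2)=o(\beta_n^2\Delta_p^2)$.

(ii) Apply \eqref{chi} with $m=n-2$ and $y=3\log p$. By \eqref{dim} and
$2\sqrt3<4$, for large $n$ each fixed $\bz$ satisfies
\[
|\bz'(\bS-\bSi)\bz|\le4c_0(n^{-1}\log p)^{1/2}\|\bz\|^2\le t_n\|\bz\|^2/2
\]
with probability at least $1-2p^{-3}$. Take $\bz_\pm=(\be_j\pm\be_l)/2$ for
$j\le l$, where the $\be_j$ are the coordinate vectors. This gives $p^2$
nonzero vectors, and
\[
\hat\sigma_{jl}-\sigma_{jl}=\bz_+'(\bS-\bSi)\bz_+-\bz_-'(\bS-\bSi)\bz_-,
\qquad \|\bz_+\|^2+\|\bz_-\|^2=1.
\]
Hence $\max_{j,l}|\hat\sigma_{jl}-\sigma_{jl}|\le t_n/2$ with probability at
least $1-2/p$. On this event, Lemma~\ref{lem1} gives
$|\tilde\sigma_{jl}-\sigma_{jl}|\le|\sigma_{jl}|^h(2t_n)^{1-h}$ for $j\ne l$.
The same bound holds for $j=l$, because $t_n/2\le\min\{\sigma_{jj},2t_n\}$ for
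large $n$. The norm of a symmetric matrix is at most its largest absolute row
sum, so
\[
\|\tSi-\bSi\|\le(2t_n)^{1-h}C_{h,p}=(2M_1)^{1-h}d_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(i) The event $G=\{\|\tSi-\bSi\|\le1/(2c_0)\}$ depends only on $\bS$, and
$P(G)\to1$ by \eqref{cov}. On $G$, the matrix $\tSi$ is invertible and
$\|\tSi^{-1}\|\le2c_0$. Together with Lemma~\ref{lem2}(i), this shows that
$\|\tde\|$ and $\|\bw\|$ are $O_P(\Delta_p)$.

We first treat the term $\bw'\bde$ in \eqref{rate}. Put $\bu=\bSi^{1/2}\bw$
and $\bga=\bSi^{-1/2}\bde$, so that $\|\bu\|^2=\bw'\bSi\bw$,
$\|\bga\|=\Delta_p$ and $\bu'\bga=\bw'\bde$. Since $\tSi\bw=\tde$,
\begin{equation}\label{id}
\bu-\bga=\bSi^{-1/2}\bigl[(\tde-\bde)-(\tSi-\bSi)\bw\bigr].
\end{equation}
Thus $\|\bu-\bga\|=O_P(\beta_n\Delta_p)$ by Lemma~\ref{lem2}(i) and
\eqref{cov}. In particular, $\bu\ne\mathbf{0}$ with probability tending to
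$1$, and
\begin{equation}\label{dir}
\|\bu\|=\Delta_p[1+O_P(\beta_n)],\qquad
\frac{\bw'\bde}{\|\bu\|}=\|\bu\|-\frac{\bu'(\bu-\bga)}{\|\bu\|}
=\Delta_p[1+O_P(\beta_n)].
\end{equation}

Next we treat $\bw'\bxi$. Let $\bv=\tSi^{-1}\bxi$ on $G$, and $\bv=\mathbf{0}$
otherwise. Because $\bxi$ is independent of $\bS$, on $G$ we have
\[
E(v_j^2\mid\bS)=\frac{\kappa_n}{4}\bigl(\tSi^{-1}\bSi\tSi^{-1}\bigr)_{jj}
\le c_0^3\kappa_n\qquad\text{for every }j.
\]
As $A$ is nonrandom, Markov's inequality yields
$\sum_{j\in A}v_j^2=O_P(|A|/n)=o_P(\beta_n^2\Delta_p^2)$. With probability
tending to $1$, $G$ occurs and $\tde$ vanishes off $A$, and then
\begin{equation}\label{cs}
|\bw'\bxi|=|\tde'\bv|\le\|\tde\|\Bigl(\sum_{j\in A}v_j^2\Bigr)^{1/2}
=o_P(\beta_n\Delta_p^2).
\end{equation}

By \eqref{dir} and \eqref{cs}, both arguments of $\Phi$ in \eqref{rate} are
$-[1+O_P(\beta_n)]\Delta_p/2$. The average of two values of $\Phi$ is its
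value at an intermediate point. Hence $\RS=\Phi(-(1+\eta_n)\Delta_p/2)$ with
$\eta_n=O_P(\beta_n)$.

(ii) and (iv). For $x\ge0$, the function $\Phi(-x)-\phi(x)/(1+x)$ has
derivative $-x\phi(x)/(1+x)^2\le0$ and limit $0$ at infinity, so it is
nonnegative. Thus the derivative of $\log\Phi(-x)$ is at most $1+x$ in
absolute value. When $|\eta_n|\le1$, the mean value theorem and
$\Delta_p\ge c_0^{-1}$ give
\begin{equation}\label{log}
\biggl|\log\frac{\RS}{\RO}\biggr|\le(1+\Delta_p)\frac{|\eta_n|\Delta_p}{2}
=O_P(\beta_n\Delta_p^2).
\end{equation}
In both (ii) and (iv) we have $\beta_n\Delta_p^2\to0$, so both follow by
exponentiating.

(iii) If $\Delta_p\to\infty$, then $\RO\to0$, and (i) gives $\RS\to_P0$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical
Analysis}, 3rd ed. Wiley, Hoboken, NJ.

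Bickel, P. J. and Levina, E. (2004). Some theory for Fisher's linear
discriminant function, `naive Bayes', and some alternatives when there are
many more variables than observations. \emph{Bernoulli} \textbf{10}
989--1010.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by
thresholding. \emph{Ann. Statist.} \textbf{36} 2577--2604.

Cai, T. and Liu, W. (2011). A direct estimation approach to sparse linear
discriminant analysis. \emph{J. Amer. Statist. Assoc.} \textbf{106}
1566--1577.

Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by
wavelet shrinkage. \emph{Biometrika} \textbf{81} 425--455.

Feng, L. (2026). High-dimensional data analysis for elliptically symmetric
distributions. arXiv:2604.13944.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic
functional by model selection. \emph{Ann. Statist.} \textbf{28} 1302--1338.

Li, Q. and Shao, J. (2015). Sparse quadratic discriminant analysis for high
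dimensional data. \emph{Statist. Sinica} \textbf{25} 457--473.

Luo, R. and Qi, X. (2015). Asymptotic optimality of sparse linear
discriminant analysis with arbitrary number of classes. arXiv:1508.01131.

Mojiri, A., Khalili, A. and Zeinal Hamadani, A. (2021). New hard-thresholding
rules based on data splitting in high-dimensional imbalanced classification.
arXiv:2111.03306.

Shao, J., Wang, Y., Deng, X. and Wang, S. (2011). Sparse linear discriminant
analysis by thresholding for high dimensional data. \emph{Ann. Statist.}
\textbf{39} 1241--1265. arXiv:1105.3561.

Wainwright, M. J. (2019). \emph{High-Dimensional Statistics: A Non-Asymptotic
Viewpoint}. Cambridge Univ. Press, Cambridge.

\endgroup
\end{document}
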